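\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{block}[thm]{}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{notation}{Notation and conventions}
\newtheorem{step}{Step}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[Quadruple coverings and $\mathcal{A}_3(1,1,4)$]
{\bf Quadruple coverings of elliptic curves, plane quartics and
the unirationality of $\mathcal{A}_3(1,1,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Kanev. One states that the moduli
spaces $\mathcal{A}_3(1,1,4)$ and $\mathcal{A}_3(1,4,4)$ of polarized abelian
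threefolds are unirational. We show that both are dominated by an explicit
six-parameter family of plane quartics with three marked bitangents. The other
states that the Hurwitz space $\mathcal{H}^0_{4,A}(Y)$ of primitive simple
quadruple coverings of an elliptic curve $Y$, with Tschirnhausen module of
determinant $A^{-1}$, is irreducible and unirational, and is rational when
$\deg A$ is prime to $6$. Here the resolvent cubic replaces most of the
original case analysis.
\end{abstract}
\maketitle

\section*{Introduction}
The subject of this paper is the pair of main theorems of Kanev's article
\cite{K2}. Let $Y$ be an elliptic curve and let $n=2e\geq 2$. Call a covering
$\pi:X\to Y$ primitive if it maps $H_1(X,\mathbb{Z})$ onto
$H_1(Y,\mathbb{Z})$. The primitive simple coverings of degree 4 with $n$ branch
points form a Hurwitz space $\mathcal{H}^0_{4,n}(Y)$. For $A\in \Pic^eY$ the
condition $\det \pi_*\mathcal{O}_X\cong A^{-1}$ defines a subvariety
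$\mathcal{H}^0_{4,A}(Y)$. Kanev's first theorem says that both spaces are
irreducible, and that $\mathcal{H}^0_{4,A}(Y)$ is unirational, and rational if
$(e,6)=1$ (Theorem~\ref{hurwitz} below). His second theorem says that
$\mathcal{A}_3(1,1,4)$ and $\mathcal{A}_3(1,4,4)$ are unirational
(Theorem~\ref{abelian} below). We prove both in full, by arguments which are
independent of each other.

For the first theorem we keep the framework of \cite{K2}. A covering is
described, after Casnati and Ekedahl \cite{CE}, by vector bundles $E$ and $F$
of ranks 3 and 2 and a pencil of conics $F\to S^2E$. The difficulty is to show
that $E$ and $F$ are generically semistable on every component of the Hurwitz
space. Kanev counts parameters for all types of pairs $(E,F)$, in seven cases
with many subcases. We use the same count, but apply it first to the resolvent
cubic, which involves only $F$. Once $F$ is known, only the part of $E$ of
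least slope has to be examined. The count for cubics is the one made for triple
coverings in \cite{K1}. Over $\mathbb{P}^1$ the resolvent, which goes back to
Recillas in this setting, was used to control $F$ by Deopurkar and Patel
\cite[\S4]{DP}. We parametrize bundles by extensions as in \cite{K3}, where the
theorem is extended to bases of any positive genus under a bound which for
elliptic $Y$ reads $e>6$. In arbitrary degree, irreducibility is known by the
work of Gabai and Kazez \cite{GK} (see also \cite{Bu}), and the generic
semistability of $E$ by that of Coskun, Larson and Vogt \cite{CLV}. We use
neither result.

The second theorem is obtained in \cite{K2} from the Prym mapping of a family
of quadruple coverings of a varying elliptic curve. That proof needs the study
of the Hurwitz space, a formula for the differential of the Prym mapping, the
smoothing of a reducible curve, and the isomorphism
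$\mathcal{A}_3(1,1,4)\cong\mathcal{A}_3(1,4,4)$ of Birkenhake and Lange. Our
proof needs none of these. Since 4 is a square, threefolds of both types arise
from a principally polarized threefold and two points of order 2 with
nontrivial Weil pairing. This idea was used by O'Grady \cite{OG} for surfaces
of type $(1,p^2)$; see also \cite{BO} for type $(1,4)$. In dimension 3 such
data come in general from a plane quartic with an azygetic triple of
bitangents, a classical notion \cite[Ch.~6]{Do}. Taking the three bitangents as
the coordinate triangle, one can write down the quartic with six free
coefficients. The reader interested only in this theorem needs just
(\ref{theta}) and Section~\ref{s3}.

\begin{notation}
We work over $\mathbb{C}$. A finite morphism of smooth, irreducible, projective
curves is a simple covering if the monodromy at each branch point is a
transposition. Coverings of $Y$ are taken up to isomorphism over $Y$. We
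identify vector bundles with locally free sheaves, and write $\check G$ for the
dual of $G$, $\mu(G)$ for its slope and $\mathbf{P}(G)$ for
$\mathbf{Proj}\,S(G)$. Tensor products of line bundles are written as products.
\end{notation}

\section{Preliminaries}\label{s1}

\begin{block}\label{atiyah}
We use the following standard facts about bundles on an elliptic curve $Y$ over
an algebraically closed field of characteristic 0 (see \cite{At}, \cite{Tu},
and \cite{HL} for semistability in general).
\begin{itemize}
\item[(a)] Indecomposable bundles are semistable. So are duals, tensor products
and symmetric powers of semistable bundles. A semistable bundle has $h^1=0$ if
its slope is positive, and is globally generated if its slope exceeds 1.
\item[(b)] Indecomposable bundles of any given rank and degree exist, and any
two differ by tensoring with a line bundle of degree 0. They have only scalar
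endomorphisms if and only if rank and degree are coprime. In the coprime case
every semistable bundle is indecomposable and is determined by its determinant.
\item[(c)] One has $\chi(G)=\deg G$. In particular $\Hom(G,G')\neq 0$ whenever
$\mu(G)<\mu(G')$.
\end{itemize}
Let $s(G)$ be the number of indecomposable summands of $G\ne 0$, and put
\[
a(G)=\dim\End (G)-1=\dim (\Aut (G)/\mathbb{C}^*).
\]
Then
\begin{equation}\label{summands}
s(G)-1\leq a(G),\quad\text{and equality implies that $G$ is semistable.}
\end{equation}
Indeed, equality leaves no nonzero homomorphism between different summands, so
by (c) they all have the same slope.
\end{block}

\begin{block}\label{fields}
We will count parameters by transcendence degrees. Given a complex elliptic
curve $Y$ and a line bundle $A$ on it, fix a countable algebraically closed
field $k\subset\mathbb{C}$ over which both are defined. From now on a
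\emph{field} is an algebraically closed field $K$ with
$k\subset K\subset\mathbb{C}$, and $t(K)$ is its transcendence degree over $k$.
A bundle is defined over $K$ if it is isomorphic to the base change of a bundle
on $Y_K$. A line bundle is defined over $K$ as soon as one of its positive
powers is. If a semistable bundle is defined over $K$, then so are its
Jordan--H\"older factors, because stability is preserved by extensions of
algebraically closed fields.
\end{block}

\begin{lem}\label{definition}
If $\det G$ is defined over $K$, then $G$ is defined over a field $K'\supset K$
with $t(K')\leq t(K)+s(G)-1$.
\end{lem}
\begin{proof}
An indecomposable bundle over $k$ stays indecomposable over $\mathbb{C}$, since
its endomorphism algebra is the sum of $k$ and a nilpotent ideal. So
(\ref{atiyah})(b) gives $G\cong\bigoplus_{i=1}^s G_i\otimes L_i$, with
$s=s(G)$, $G_i$ defined over $k$ and $L_i\in\Pic^0Y$. Let $K'$ be the algebraic
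closure of the extension of $K$ generated by the coordinates of
$L_1,\ldots,L_{s-1}$. Taking determinants shows that a positive power of $L_s$,
hence $L_s$ itself, is defined over $K'$.
\end{proof}

\begin{block}\label{ce}
Let $S$ be an integral variety. Consider triples $(E,F,\eta)$, where $E$ and
$F$ are bundles on $S$ of ranks 3 and 2 with $\det E\cong\det F$, and
$\eta:F\to S^2E$ defines in every fiber of $\mathbf{P}(E)$ a pencil of conics
with finite base locus. The theorem of Casnati and Ekedahl
\cite[Theorem~4.4]{CE} states the following.

\emph{The base scheme $X\subset\mathbf{P}(E)$ of such a triple is a finite,
flat, Gorenstein covering $\pi:X\to S$ of degree 4, and its Tschirnhausen
module $\pi_*\mathcal{O}_X/\mathcal{O}_S$ is isomorphic to $\check E$. Every
finite, flat, Gorenstein covering of degree 4 comes from a triple, which is
unique up to isomorphism.}
\end{block}

\begin{block}\label{theta}
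Let $C$ be a smooth projective curve with Jacobian $J$, and write the Weil
pairing on $J[2]$ additively, with values in $\mathbb{F}_2$. To a theta
characteristic $\theta$ one associates the function
\[
q_\theta(\gamma)=h^0(\theta+\gamma)+h^0(\theta)\bmod 2,\qquad \gamma\in J[2].
\]
By the theorem of Riemann and Mumford, $\theta\mapsto q_\theta$ is a bijection
onto the set of quadratic forms whose bilinear form is the Weil pairing, and
the Arf invariant of $q_\theta$ is the parity of $h^0(\theta)$ (see \cite{Mu},
\cite[\S5.1]{Do}).
\end{block}

\section{Hurwitz spaces and the resolvent cubic}\label{s2}

\begin{block}\label{spaces}
Fix an elliptic curve $Y$, an integer $n=2e\geq2$ and $A\in\Pic^eY$. Recall
that the Hurwitz space of simple quadruple coverings with $n$ branch points is
a coarse moduli space, and that the branch divisor defines an \'etale morphism
from it to $Y^{(n)}$. A covering is primitive exactly when it factors through
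no nontrivial \'etale covering of $Y$. This is a topological condition, so it
defines an open and closed subset $\mathcal{H}^0_{4,n}(Y)$.

This subset is not empty. Indeed, assign the monodromy $(12)$ to each of the
$n$ branch points, and $(1234)$ and the identity to the two loops of the
handle. The resulting covering has monodromy group $S_4$, so it is primitive.

By Riemann--Roch and Hurwitz' formula, the bundles $E$ and $F$ of a covering
have degree $e$. By definition $\mathcal{H}^0_{4,A}(Y)$ is the fiber over $A$
of the morphism $\mathcal{H}^0_{4,n}(Y)\to\Pic^eY$ given by $\det E$.
Translations act transitively on $\Pic^eY$, so composing coverings with
translations gives a surjective morphism
\begin{equation}\label{translate}
Y\times\mathcal{H}^0_{4,A}(Y)\longrightarrow\mathcal{H}^0_{4,n}(Y).
\end{equation}
In particular $\mathcal{H}^0_{4,A}(Y)\neq\emptyset$.
\end{block}

\begin{block}\label{resolvent}
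Let $(E,F,\eta)$ be the triple of a covering in $\mathcal{H}^0_{4,A}(Y)$. Put
\[
U=S^3\check F\otimes A^2,\qquad V=\check F\otimes S^2E.
\]
These bundles have ranks 4 and 12 and slopes $e/2$ and $e/6$, so both have
degree $n$. The \emph{resolvent cubic} of $\eta\in H^0(V)$ is the cubic form
$v\mapsto\det\eta(v)$ on $F$. It is a section $R(\eta)$ of $U$, and its
discriminant is a section of $(\det F)^{-6}A^8\cong A^2$.

A pencil of conics has four distinct base points if and only if its determinant
has three distinct roots. The roots are then the three pairs of lines through
the base points. So the discriminant of $R(\eta)$ vanishes exactly at the $n$
branch points. Since $\deg A^2=n$, its divisor is the branch divisor $B$.

It follows that the preimage of $|A^2|\cong\mathbb{P}^{n-1}$ in
$\mathcal{H}^0_{4,n}(Y)$ is the disjoint union of the four closed subsets
$\mathcal{H}^0_{4,A'}(Y)$ with $A'^2\cong A^2$. Hence $\mathcal{H}^0_{4,A}(Y)$
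is \'etale over $|A^2|$. With $k$ as in (\ref{fields}), call a covering
\emph{generic} if the point $B\in|A^2|$ has transcendence degree $n-1$ over
$k$. Since $k$ is countable, the generic coverings are dense in every component
of $\mathcal{H}^0_{4,A}(Y)$.
\end{block}

\begin{thm}\label{semistable}
The bundles $E$ and $F$ of every generic covering in $\mathcal{H}^0_{4,A}(Y)$
are semistable.
\end{thm}

The proof rests on two lemmas. The first expresses primitivity in terms of the
resolvent, and the second is the count of parameters (cf. \cite[(2.5)]{K2}).

\begin{lem}\label{noroot}
For any covering in $\mathcal{H}^0_{4,A}(Y)$ the cubic $R(\eta)$ has no root
over $\mathbb{C}(Y)$.
\end{lem}
\begin{proof}
A root would give a partition of the four sheets into two pairs which is
invariant under monodromy. A transposition which preserves such a partition
preserves each pair. So the covering would factor through an \'etale double
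covering of $Y$, contrary to primitivity.
\end{proof}

\begin{lem}\label{count}
Let $(E,F,\eta)$ be the triple of a generic covering.
\begin{itemize}
\item[(i)] If $F$ is defined over $K$, then $a(F)\leq t(K)+h^1(U)$.
\item[(ii)] If $E$ and $F$ are defined over $K$, then
$a(E)+a(F)\leq t(K)+h^1(V)$.
\end{itemize}
\end{lem}
\begin{proof}
We begin with (ii). Let $\Omega\subset\mathbb{P}H^0(V)$ be the open set of
sections whose resolvent has nonzero discriminant. Its dimension is
$n-1+h^1(V)$. The divisor of the discriminant gives a morphism
$\Omega\to|A^2|$, which is defined over $K$ and is constant on the orbits of
$\Aut(E)/\mathbb{C}^*\times\Aut(F)/\mathbb{C}^*$. The stabilizers are finite:
an element which fixes a point of $\Omega$ is determined by the way it permutes
the four base points and the three singular conics over the geometric generic
point of $Y$. So the closure of the image is a variety defined over $K$, of
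dimension at most $n-1+h^1(V)-a(E)-a(F)$. It contains $B$, whose transcendence
degree over $K$ is at least $n-1-t(K)$. This proves (ii).

For (i) apply the same argument to the cubics with nonzero discriminant in
$\mathbb{P}H^0(U)$ and the group $\Aut(F)/\mathbb{C}^*$. An element of a
stabilizer is now determined by the way it permutes the three roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semistable}]
We treat $F$ first, then prove that $h^1(V)=0$, and deduce the statement about
$E$.

\begin{step}
\emph{$F$ is semistable. If $e$ is even, then $F=L_1\oplus L_2$, where
$L_1L_2^{-1}$ is not defined over $k$.}

Suppose $F$ is not semistable. Then $F=L_1\oplus L_2$ with $\deg L_1>\deg L_2$,
so $a(F)\geq2$. The bundle $U$ is a sum of four line bundles of distinct
degrees, the lowest being $L_1^{-3}A^2$. The restriction of $R(\eta)$ to $L_1$
is a section of this line bundle, and is nonzero by Lemma~\ref{noroot}. Hence
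either $h^1(U)=0$, or $L_1^3\cong A^2$ and $h^1(U)=1$. In the first case $F$ is
defined over a field with $t(K)\leq1$, and in the second it is defined over
$k$. Either way Lemma~\ref{count}(i) gives $a(F)\leq1$, a contradiction.

Thus $F$ is semistable and $h^1(U)=0$. If $e$ is even, then $a(F)\geq1$ by
(\ref{atiyah})(b), so $F$ is not defined over $k$ by Lemma~\ref{count}(i).
Lemma~\ref{definition} shows that $F$ splits as $L_1\oplus L_2$. If
$L_1L_2^{-1}\cong L_1^2A^{-1}$ were defined over $k$, so would be $L_1$, $L_2$
and $F$.
\end{step}

\begin{step}
\emph{One has $h^1(V)=0$.}

Write $E=Q\oplus E'$, where $Q$ is the sum of the indecomposable summands of
least slope. Then $V$ is the sum of $\check F\otimes S^2Q$, which is semistable
of slope $2\mu(Q)-e/2$, and of semistable bundles of larger slope. So it is
enough to prove that $2\mu(Q)>e/2$. Suppose not. Then $E'\neq0$, and $Q$ has
rank $r=1$ or $2$.

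Restricting the conics to $\mathbf{P}(Q)\subset\mathbf{P}(E)$ gives a
homomorphism $\bar\eta:F\to S^2Q$. If $r=1$ it is nonzero, because the
irreducible curve $X$ does not contain the section $\mathbf{P}(Q)$. If $r=2$ it
is injective by Lemma~\ref{noroot}, because a conic which contains a line is
singular. Since $F$ and $S^2Q$ are semistable, it follows that $2\mu(Q)=e/2$.
Hence $e$ is even, and
\[
h^1(V)=h^1(\check F\otimes S^2Q)=\dim\Hom(F,S^2Q).
\]
Write $F=L_1\oplus L_2$ as in Step 1, and choose a field $K$ with $t(K)=1$ over
which $L_1$ and $L_2$ are defined. We claim that \emph{$Q$ is a sum of line
bundles defined over $K$, and $h^1(V)=r$.}

If $r=1$, then $Q^2$ is isomorphic to exactly one of $L_1,L_2$, and the claim
follows. If $r=2$, then both $L_1$ and $L_2$ are Jordan--H\"older factors of
$S^2Q$. Their ratio is not defined over $k$, so no twist of $Q$ by a line
bundle is defined over $k$. By (\ref{atiyah})(b) we must have
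$Q=M_1\oplus M_2$, where $M_1M_2^{-1}$ is not defined over $k$ and thus has
infinite order. So the summands $M_1^2$, $M_1M_2$, $M_2^2$ of $S^2Q$ are
pairwise non-isomorphic, and two of them are $L_1$ and $L_2$. Therefore
$h^1(V)=2$, and $M_1,M_2$ are defined over $K$. The claim is proved.

Now $\det E'$ is defined over $K$. By Lemma~\ref{definition} and
\eqref{summands}, $E$ and $F$ are defined over a field $K'$ with
$t(K')\leq1+a(E')$. Since $a(F)=1$, Lemma~\ref{count}(ii) gives
$a(E)\leq a(E')+r$. This contradicts
\[
a(E)\ \geq\ a(E')+\dim\End(Q)+\dim\Hom(Q,E')\ >\ a(E')+r,
\]
where the last inequality holds by the claim and (\ref{atiyah})(c).
\end{step}

\begin{step}
\emph{$E$ is semistable.}

By Lemma~\ref{definition} and \eqref{summands}, $E$ and $F$ are defined over a
field with $t(K)\leq s(E)-1+a(F)$. Lemma~\ref{count}(ii) and Step 2 give
$a(E)\leq s(E)-1$. So $E$ is semistable by \eqref{summands}.\qedhere
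\end{step}
\end{proof}

\begin{thm}[Kanev]\label{hurwitz}
For every elliptic curve $Y$, every $n=2e\geq2$ and every $A\in\Pic^eY$, the
spaces $\mathcal{H}^0_{4,n}(Y)$ and $\mathcal{H}^0_{4,A}(Y)$ are irreducible
and $\mathcal{H}^0_{4,A}(Y)$ is unirational. If $(e,6)=1$, then
$\mathcal{H}^0_{4,A}(Y)$ is rational.
\end{thm}
\begin{proof}
Fix a line bundle $N$ of degree $-1$. If $G$ is semistable of rank $r$ with
determinant $A$, then $G\otimes N^{-1}$ is globally generated. Hence $r-1$
general sections of it are everywhere independent \cite[Theorem~2]{At}, and $G$
is an extension of $AN^{1-r}$ by $N^{\oplus(r-1)}$. Consider the vector space
\[
Z=\Ext^1(AN^{-2},N^{\oplus2})\times\Ext^1(AN^{-1},N).
\]
The two universal extensions are bundles $\mathcal{E}$ and $\mathcal{F}$ on
$Y\times Z$, each with determinant the pull-back of $A$. Over the open subset
of $Z$ where $h^1(\check{\mathcal{F}}_z\otimes S^2\mathcal{E}_z)=0$, the spaces
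$H^0(\check{\mathcal{F}}_z\otimes S^2\mathcal{E}_z)$ form a vector bundle. Its
total space $\mathbb{H}$ is irreducible and rational.

Let $T\subset\mathbb{H}$ be the set of sections whose base scheme is a
primitive simple covering of $Y$. This set is open. Indeed, finiteness over $Y$
is an open condition, and where it holds the base schemes form a flat, proper
family by (\ref{ce}). In this family the smooth, connected, simply branched
members form an open set, on which primitivity is locally constant. We obtain a
morphism $T\to\mathcal{H}^0_{4,A}(Y)$. By Theorem~\ref{semistable} its image
contains all generic coverings, so it is dense. Thus $\mathcal{H}^0_{4,A}(Y)$
is irreducible and unirational, and $\mathcal{H}^0_{4,n}(Y)$ is irreducible by
\eqref{translate}.

If $(e,6)=1$ we finish as in \cite{K2}. By (\ref{atiyah})(b) and
Theorem~\ref{semistable} all generic coverings have the same bundles $E$ and
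$F$, and these have only scalar automorphisms. So an open subset of
$\mathbb{P}H^0(\check F\otimes S^2E)$ maps dominantly to
$\mathcal{H}^0_{4,A}(Y)$. The map is injective by the uniqueness in (\ref{ce}),
hence birational.
\end{proof}

\section{Plane quartics and abelian threefolds}\label{s3}

\begin{block}\label{level}
Let $\mathcal{M}$ be the moduli space of triples $(J,\alpha,\beta)$, where $J$
is a principally polarized abelian threefold and $\alpha,\beta\in J[2]$ have
nonzero Weil pairing. If $\Lambda$ is the period lattice of $J$, we identify
$J[2]$ with $\Lambda/2\Lambda$. The pair $\alpha,\beta$ is part of a symplectic
basis of $J[2]$, and $\Sp_6(\mathbb{Z})\to\Sp_6(\mathbb{F}_2)$ is surjective.
So $\Lambda$ has a symplectic basis
$\lambda_1,\mu_1,\lambda_2,\mu_2,\lambda_3,\mu_3$ in which $\lambda_3$ and
$\mu_3$ reduce to $\alpha$ and $\beta$. Therefore
$\mathcal{M}=\Gamma\backslash\mathfrak{H}_3$, where $\mathfrak{H}_3$ is the
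Siegel space and $\Gamma\subset\Sp(\Lambda)$ is the subgroup which fixes
$\lambda_3$ and $\mu_3$ modulo 2. In particular $\mathcal{M}$ is irreducible
and finite over $\mathcal{A}_3$.
\end{block}

\begin{lem}\label{isogeny}
There are surjective morphisms from $\mathcal{M}$ to $\mathcal{A}_3(1,1,4)$ and
to $\mathcal{A}_3(1,4,4)$.
\end{lem}
\begin{proof}
The symplectic form has type $(1,1,4)$, respectively $(1,4,4)$, on the
sublattices
\[
\Lambda'=\langle\lambda_1,\mu_1,\lambda_2,\mu_2,2\lambda_3,2\mu_3\rangle,
\qquad
\Lambda''=\langle2\lambda_1,2\mu_1,2\lambda_2,2\mu_2,\lambda_3,\mu_3\rangle .
\]
Regard $\mathfrak{H}_3$ as the space of complex structures on
$\Lambda\otimes\mathbb{R}$ which are polarized by this form. Then
\[
\mathcal{A}_3(1,1,4)=\Sp(\Lambda')\backslash\mathfrak{H}_3,\qquad
\mathcal{A}_3(1,4,4)=\Sp(\Lambda'')\backslash\mathfrak{H}_3
\]
(see \cite[Ch.~8]{BL}). The lattices $\Lambda''$ and $\Lambda'$ are the
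preimages of the plane spanned by $\alpha,\beta$ in $\Lambda/2\Lambda$ and of
its orthogonal complement. So $\Gamma$ preserves both, and the required maps
are the natural projections between arithmetic quotients. These are algebraic
by \cite{BB}.
\end{proof}

\begin{block}\label{family}
For $(b,c)\in\mathbb{C}^3\times\mathbb{C}^3$ consider the ternary quartic
\[
f_{b,c}=\sum_{i=1}^3\Bigl[(x_i^2+b_ix_ix_{i+1}-x_{i+1}^2)^2-x_i^4\Bigr]
+x_1x_2x_3(c_1x_1+c_2x_2+c_3x_3),
\]
with indices taken modulo 3. Its restriction to the line $x_{i+2}=0$ is
$(x_i^2+b_ix_ix_{i+1}-x_{i+1}^2)^2$. Let $S\subset\mathbb{C}^6$ be the Zariski
open set where the curve $C=\{f_{b,c}=0\}$ is smooth. For $(b,c)\in S$ the line
$x_i=0$ cuts on $C$ a divisor $2D_i$, so $D_1-D_3$ and $D_2-D_3$ are 2-torsion
points of $J(C)$. Put
\[
\varPhi(b,c)=(J(C),\,D_1-D_3,\,D_2-D_3).
\]
\end{block}

\begin{pro}\label{normalform}
Every triple $(J,\alpha,\beta)\in\mathcal{M}$ in which $J$ is the Jacobian of a
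smooth plane quartic is isomorphic to $\varPhi(b,c)$ for some $(b,c)\in S$.
\end{pro}
\begin{proof}
Let $C=\{f=0\}$ be the quartic.
\setcounter{step}{0}

\begin{step}
\emph{Choice of three bitangents.}
Let $u_i,v_i$ be the coordinates on $J[2]$ with respect to the basis
$\lambda_i,\mu_i$ of (\ref{level}). The quadratic form
\[
u_1^2+u_1v_1+v_1^2+u_2v_2+u_3v_3
\]
has Arf invariant 1, and takes the values $0,0,1$ at
$\alpha,\beta,\alpha+\beta$. By (\ref{theta}) there is a theta characteristic
$\theta$ such that $\theta+\alpha$, $\theta+\beta$ and $\theta$ are odd, while
$\theta+\alpha+\beta$ is even. The first three classes contain effective
divisors $D_1,D_2,D_3$. The last one contains none, since $C$ is not
hyperelliptic. We have $\alpha=D_1-D_3$ and $\beta=D_2-D_3$, and the canonical
divisors $2D_i$ are cut by three distinct lines $l_i=0$. Each of these lines is
tangent to $C$ wherever it meets $C$, so no two of them meet on $C$. Moreover:
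\begin{equation}\label{azygetic}
\text{no quadratic form $g$ satisfies $f=g^2$ on all three lines.}
\end{equation}
Otherwise $f=g^2+l_1l_2l_3l$ for a linear form $l$, and $g,l\neq0$ because $f$
is irreducible. Then $g$ cuts on $C$ a divisor $D_1+D_2+D_3+D$ with $D\geq0$.
But $D$ has class $4\theta-(3\theta+\alpha+\beta)=\theta+\alpha+\beta$, which
is not effective.
\end{step}

\begin{step}
\emph{The three lines form a triangle.}
Suppose they pass through $(0:0:1)$. This point is not on $C$. After scaling $f$
and adding to $x_3$ a linear form in $x_1,x_2$, we have
$f=x_3^4+2f_2x_3^2+f_3x_3+f_4$, where the $f_j$ are forms in $x_1,x_2$. If $f$
is a square on a line through $(0:0:1)$, comparison of the three leading
coefficients shows that it equals $(x_3^2+f_2)^2$ there. This contradicts
\eqref{azygetic}.
\end{step}

\begin{step}
\emph{The equation of $C$.}
Take the $l_i$ as coordinates $x_i$. The vertices of the triangle are not on
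$C$, so we may scale the coordinates to give each $x_i^4$ the coefficient 1 in
$f$. On the line $x_{i+2}=0$ we then have
\[
f=(x_i^2+b_ix_ix_{i+1}+\epsilon_ix_{i+1}^2)^2,\qquad\epsilon_i=\pm1 .
\]
Multiplying $x_i$ by $\sqrt{-1}$ changes the signs of $\epsilon_{i-1}$ and
$\epsilon_i$ and keeps the third one, so we may assume that the three signs are
equal. If they were $+1$, the form $g=\sum_i(x_i^2+b_ix_ix_{i+1})$ would
contradict \eqref{azygetic}. So they are $-1$, and $f-f_{b,0}$ is divisible by
$x_1x_2x_3$. Hence $f=f_{b,c}$ for some $c$, and
$\varPhi(b,c)=(J,\alpha,\beta)$.\qedhere
\end{step}
\end{proof}

\begin{thm}[Kanev]\label{abelian}
Both $\mathcal{A}_3(1,1,4)$ and $\mathcal{A}_3(1,4,4)$ are unirational.
\end{thm}
\begin{proof}
The Weil pairing of $D_1-D_3$ and $D_2-D_3$ is constant on the connected
variety $S$, and by Proposition~\ref{normalform} it is nonzero at some point.
So $\varPhi$ is a morphism $S\to\mathcal{M}$. By Torelli's theorem the
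Jacobians of smooth plane quartics form a constructible subset of dimension 6,
hence a dense subset, of $\mathcal{A}_3$. Its preimage is dense in the
irreducible variety $\mathcal{M}$, and lies in $\varPhi(S)$ by
Proposition~\ref{normalform}. Thus the open set $S\subset\mathbb{C}^6$
dominates $\mathcal{M}$, and by Lemma~\ref{isogeny} it dominates both moduli
spaces.
\end{proof}

\begin{rem}
The argument of Lemma~\ref{isogeny}, applied to the lattices between $2\Lambda$
and $\Lambda$, shows that the moduli space of principally polarized abelian
threefolds with a full level 2 structure maps onto $\mathcal{A}_3(d_1,d_2,d_3)$
whenever $d_3$ divides 4. This level 2 space is rational, being birational to
the space of seven ordered points in the plane up to projectivities
\cite[Ch.~IX]{DO}. That classical theorem could replace
Proposition~\ref{normalform}. It also gives the unirationality of
$\mathcal{A}_3(1,2,4)$, and that of $\mathcal{A}_3(1,1,2)$ and
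$\mathcal{A}_3(1,2,2)$, which is proved in \cite{K1}.
\end{rem}

\begin{rem}
Kanev's proof of Theorem~\ref{abelian} has a by-product which ours does not
give: a general threefold of type $(1,1,4)$ is the Prym variety of a quadruple
covering of an elliptic curve \cite[Corollary~3.6]{K2}.
\end{rem}

\begin{thebibliography}{CLV}

\bibitem[At]{At}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math.
Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BB]{BB}
W.~L. Baily and A.~Borel, \emph{Compactification of arithmetic quotients of
bounded symmetric domains}, Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem[BL]{BL}
Ch.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second ed.,
Springer, 2004.

\bibitem[BO]{BO}
P.~Bor\'owka and A.~Ortega, \emph{Hyperelliptic curves on $(1,4)$ polarised
abelian surfaces}, arXiv:1708.01270.

\bibitem[Bu]{Bu}
G.~Bujokas, \emph{The Hurwitz space of covers of an elliptic curve $E$ and the
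Severi variety of curves in $E\times\mathbb{P}^1$}, arXiv:1409.0927.

\bibitem[CE]{CE}
G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic varieties I. A general
structure theorem, covers of degree 3, 4 and Enriques surfaces}, J. Algebraic
Geom. \textbf{5} (1996), 439--460.

\bibitem[CLV]{CLV}
I.~Coskun, E.~Larson and I.~Vogt, \emph{Stability of Tschirnhausen bundles},
arXiv:2207.07257.

\bibitem[DP]{DP}
A.~Deopurkar and A.~Patel, \emph{The Picard rank conjecture for the Hurwitz
spaces of degree up to five}, arXiv:1402.1439.

\bibitem[Do]{Do}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge
University Press, 2012.

\bibitem[DO]{DO}
I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and theta
functions}, Ast\'erisque \textbf{165} (1988).

\bibitem[GK]{GK}
D.~Gabai and W.~H. Kazez, \emph{The classification of maps of surfaces},
Invent. Math. \textbf{90} (1987), 219--242.

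\bibitem[HL]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves},
second ed., Cambridge University Press, 2010.

\bibitem[K1]{K1}
V.~Kanev, \emph{Hurwitz spaces of triple coverings of elliptic curves and
moduli spaces of abelian threefolds}, arXiv:math/0207305.

\bibitem[K2]{K2}
V.~Kanev, \emph{Hurwitz spaces of quadruple coverings of elliptic curves and
the moduli space of abelian threefolds $\mathcal{A}_3(1,1,4)$},
arXiv:math/0308006.

\bibitem[K3]{K3}
V.~Kanev, \emph{Unirationality of Hurwitz spaces of coverings of degree
$\leq5$}, arXiv:1106.1006.

\bibitem[Mu]{Mu}
D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem[OG]{OG}
K.~G. O'Grady, \emph{On the Kodaira dimension of moduli spaces of abelian
surfaces}, Compositio Math. \textbf{72} (1989), 121--163.

\bibitem[Tu]{Tu}
L.~W. Tu, \emph{Semistable bundles over an elliptic curve}, Adv. Math.
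\textbf{98} (1993), 1--26.

\end{thebibliography}
\end{document}
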